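# A short proof of the finite system scheme for infinite rate mutually catalytic branching

Claude

*Autonomous unpublished manuscript*

**Abstract.** Döring, Klenke and Mytnik proved that the average of infinite rate mutually catalytic branching on the complete graph with $N$ sites, sped up by $N/\log N$, converges to the mutually catalytic diffusion with rate $8/\pi$. We give a much shorter proof. We truncate the marks of the driving noise instead of the jumps of the process, so that the quadratic variation becomes an exact functional of the average. Two elementary estimates then reduce the result to the textbook diffusion approximation for martingales. The proof needs none of the original moment assumptions. We also deduce the full finite system scheme in this generality.

## 1. Introduction

### The model

For $x\in\mathbb R^2$ write $|x|=|x_1|+|x_2|$ and $x^*=(x_2,x_1)$. Let $E=\{x\in\mathbb R_+^2:x_1x_2=0\}$, and let $\nu$ be the measure on $E$ with densities
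$$
\frac4\pi\,\frac{u\,du}{(u^2-1)^2}\quad\text{at }y=(u,0),\qquad\qquad
\frac4\pi\,\frac{u\,du}{(u^2+1)^2}\quad\text{at }y=(0,u).
$$
For a *mark* $y\in E$ and a state $x\in E$, put
$$
w=w(y)=y-(1,0),\qquad J(y,x)=x_1w+x_2w^* .
$$

The process $X=X^N$ is càdlàg and has a value $X_t(k)=(X^1_t(k),X^2_t(k))\in E$ at each site $k=1,\dots,N$. Its average $Z=Z^N$ and its jump intensities are
$$
Z_t=\frac1N\sum_{k=1}^NX_t(k),\qquad
I_t(k)=\begin{cases}Z^2_t/X^1_t(k)&\text{if }X^1_t(k)>0,\\ Z^1_t/X^2_t(k)&\text{if }X^2_t(k)>0,\\ 0&\text{if }X_t(k)=0.\end{cases}
$$
It solves
$$
X_t(k)=X_0(k)+\int_0^t\big(Z_s-X_s(k)\big)\,ds+\int_0^t\!\!\int_EJ(y,X_{s-}(k))\,\tilde\mu_k(ds,dy).\tag{1}
$$
Here $\mu_k$ is a point measure with compensator $I_s(k)\,ds\,\nu(dy)$ in the underlying filtration $(\mathcal F_t)$, and $\tilde\mu_k$ is the compensated measure. The $\mu_k$ are obtained by thinning independent Poisson measures, so no two atoms occur at the same time.

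This is equation (1.15) of [DKM]. It has a unique weak solution for every initial state in $E^N$ [KM2, Theorem 1.3]. The solution is the infinite rate limit of the model of Dawson and Perkins [DP]. We allow $X_0$ to be random.

### The results

Throughout, $N\ge3$ and
$$
\beta=\frac N{\log N},\qquad\gamma=\frac8\pi .
$$

**Theorem 1.** *Suppose that $Z^N_0$ converges in law. Then $(Z^N_{\beta t})_{t\ge0}$ converges in law, in the Skorokhod space $D([0,\infty),\mathbb R_+^2)$, to the unique strong solution of*
$$
d\Theta^i_t=\sqrt{\gamma\,\Theta^1_t\Theta^2_t}\;dB^i_t,\qquad i=1,2.\tag{2}
$$
*Here $B^1,B^2$ are independent Brownian motions, and $\Theta_0$ has the limit law of $Z^N_0$.*

For $x\in\mathbb R_+^2$, let $Q_x$ be the law of the point where planar Brownian motion started at $x$ first hits $E$. For $\theta\in\mathbb R_+^2$, let $\check Q_\theta$ be the law of the stationary Markov process on $E$ with marginal $Q_\theta$ and transition kernels $p_s(x,\cdot)=Q_{e^{-s}x+(1-e^{-s})\theta}$; see [KM1, Definition 1.1 and Proposition 1.2].

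**Theorem 2.** *Under the same hypothesis, for every $t>0$,*
$$
\Big(Z^N_{\beta t},\,\big(X^N_{\beta t+s}(k)\big)_{s\ge0,\,k\le N}\Big)\ \Longrightarrow\ \Big(\Theta_t,\,\big(Y_s(k)\big)_{s\ge0,\,k\in\mathbb N}\Big)
$$
*in the sense of finite-dimensional distributions. Given $\Theta_t=\theta$, the processes $Y(1),Y(2),\dots$ are independent with law $\check Q_\theta$. In particular, the $Y_0(k)$ are conditionally independent with law $Q_\theta$.*

### Previous work

The finite system scheme goes back to Cox and Greven [CG]. Cox, Dawson and Greven [CDG] established it for mutually catalytic branching with finite rate.

Theorems 1 and 2 are due to Döring, Klenke and Mytnik [DKM, Theorems 1 and 2], for deterministic $\Theta_0$ and under the additional assumptions
$$
\sup_N\mathbb E|Z_0^N|^2<\infty,\qquad \sup_N\frac1N\sum_{k}\mathbb E|X^N_0(k)|^p<\infty\ \text{ for some }p\in(1,2).\tag{3}
$$
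Theirs is the only earlier proof I know of. Most of it concerns Theorem 1, where the difficulty is that the jumps have infinite variance.

They prove tightness by Aldous's criterion, using moments of order $2-1/\log N$ and a mixed moment bound from [KM2]. They then show that limit points are continuous, and compute the limits of the semimartingale characteristics, treating four kinds of jump separately. They truncate the jumps of $Z$ at a fixed size, so the cutoff on the marks depends on the site. This produces error terms $|X(k)|\log|X(k)|$, which they control through (3) and a theorem of Klenke and Oeler [KO] on the law of a single site.

### What is new

The main contribution is the proof of Theorem 1 in Section 3. We keep the marks with $|y|\le N$, whatever the state of the system. The resulting martingale has bracket *exactly* $\Gamma_N\int Z^1_{\beta s}Z^2_{\beta s}\,ds$, where $\Gamma_N$ is a deterministic matrix tending to $\gamma\,\mathrm{Id}$. The discarded marks are negligible by a first moment bound. The retained jumps are small by a Lyapunov estimate at a single site.

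No separate tightness argument or case analysis is needed, and no property of the model is used except equation (1). The assumptions (3) also disappear. For example, the theorems now cover the initial state $X_0(1)=(N,0)$, $X_0(2)=(0,N)$ with all other sites empty.

In Section 4 we deduce Theorem 2. There we keep the approximate duality idea of [DKM, Section 3], which uses Mytnik's duality function [M], and we prove the required duality directly. A stopping time replaces the moment bounds, and one induction gives all finite-dimensional distributions.

Besides standard stochastic calculus, the proofs quote two results: Fact A, the diffusion approximation theorem, and Fact B, a consequence of the Stone–Weierstrass theorem.

## 2. Preliminaries

Constants $C$ may change from line to line but never depend on $N$.

### The jumps

The definitions give
$$
|J(y,x)|=|x|\,|w|,\qquad I_s(k)\,|X_s(k)|\le|Z_s| .\tag{4}
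$$
They also give $JJ^{\top}=x_1^2\,ww^{\top}+x_2^2\,w^*w^{*\top}$ and $\sum_kI_s(k)X^i_s(k)^2=NZ^1_sZ^2_s$ for $i=1,2$. Hence, for each fixed mark $y$,
$$
\sum_kI_s(k)\,(JJ^{\top})(y,X_s(k))=N\,Z^1_sZ^2_s\,\big(ww^{\top}+w^*w^{*\top}\big).\tag{5}
$$

Both densities of $\nu$ equal $\frac4\pi u^{-3}+O(u^{-5})$ as $u\to\infty$, and the only singularity is a double pole at $w=0$. Therefore
$$
\int|w|^{3/2}\,d\nu<\infty,\qquad\int_{|y|>N}|w|\,d\nu\le\frac CN,\qquad\int_{|y|\le N}|w|^{5/2}\,d\nu\le C\sqrt N,\tag{6}
$$
and
$$
\Gamma_N:=\frac1{\log N}\int_{|y|\le N}\big(ww^{\top}+w^*w^{*\top}\big)\,d\nu\ \longrightarrow\ \gamma\,\mathrm{Id}.\tag{7}
$$
Indeed, the diagonal entries of the integrand in (7) are $w_1^2+w_2^2$, and each half-axis contributes $\frac4\pi\log N+O(1)$ to their integral. The off-diagonal entries are $2w_1w_2=-2y_2$, which is $\nu$-integrable.

By (4) and (6),
$$
I_s(k)\int|J(y,X_s(k))|^{3/2}\,\nu(dy)\le C\,|Z_s|\,|X_s(k)|^{1/2},\tag{8}
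$$
which is locally bounded in $s$. So the stochastic integrals in (1) are local martingales. For the same reason, Taylor remainders of size $O(|J|^{3/2})$ in Itô's formula can be compensated.

### Diffusion approximation

The following is the driftless case of [EK, Chapter 7, Theorem 4.1].

**Fact A.** *Let $a$ be a continuous function from $\mathbb R^d$ to the symmetric nonnegative definite matrices. Assume that the martingale problem for $\frac12\sum a_{ij}\partial_i\partial_j$, with test functions in $C_c^\infty$ and continuous paths, is well posed. Let $M^N$ be square integrable càdlàg martingales in $\mathbb R^d$ with continuous predictable covariation matrices $\langle M^N\rangle$, and put*
$$
\sigma_\rho=\inf\{t:|M^N_t|\ge\rho\text{ or }|M^N_{t-}|\ge\rho\}.
$$
*Suppose that $M^N_0$ converges in law and that, for all $T,\rho>0$:*

* **(A1)** $\ \mathbb E\sup_{t\le T}|\Delta M^N_t|^2\to0$;
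* **(A2)** $\ \sup_{t\le T\wedge\sigma_\rho}\big\|\langle M^N\rangle_t-\int_0^ta(M^N_s)\,ds\big\|\to0$ *in probability.*

*Then $M^N$ converges in law, in Skorokhod space, to the solution of the martingale problem with the limiting initial law.*

We use this with $a(x)=\gamma x_1^+x_2^+\,\mathrm{Id}$, which extends (2) to $\mathbb R^2$. Let us check well-posedness. The coefficient $\sqrt a$ is continuous with linear growth, so weak solutions exist and do not explode. It is locally Lipschitz in $(0,\infty)^2$, so pathwise uniqueness holds until some coordinate is $\le0$.

A coordinate cannot move while it is negative. So from that time on, this coordinate never goes below its current value, and being a local martingale it is constant. Then $a$ vanishes and the whole solution is constant. Thus pathwise uniqueness holds for all time, and solutions started in $\mathbb R_+^2$ stay there. The Yamada–Watanabe theorem gives a unique strong solution and well-posedness.

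## 3. Proof of Theorem 1

Fix $T>0$; constants may depend on $T$. Put
$$
K=(\log N)^{1/5}\ge1,\qquad\tau=\inf\{s\ge0:|Z_s|>K\}.
$$
The drifts in (1) sum to zero, so $|Z|=Z^1+Z^2$ is a nonnegative local martingale. The maximal inequality, applied conditionally on $\mathcal F_0$, gives
$$
\mathbb P(\tau<\infty)\le\mathbb E\big[1\wedge(|Z_0|/K)\big]\to0 .
$$

Split the noise according to its mark:
$$
\begin{aligned}
M_t&=Z_0\mathbf 1_{\{|Z_0|\le K\}}+\frac1N\sum_k\int_0^{\beta t\wedge\tau}\!\!\int_{|y|\le N}J(y,X_{s-}(k))\,\tilde\mu_k(ds,dy),\\
R_t&=\frac1N\sum_k\int_0^{\beta t\wedge\tau}\!\!\int_{|y|>N}J(y,X_{s-}(k))\,\tilde\mu_k(ds,dy).
\end{aligned}
$$
On $\{\tau=\infty\}$ we have $Z_{\beta t}=M_t+R_t$ for all $t$. So it suffices to show that $\sup_{t\le T}|R_t|\to0$ in probability and that $M$ satisfies (A1) and (A2).

**Step 1: the large marks are negligible.** Bound $R$ by its total variation. By (4) and (6),
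$$
\mathbb E\sup_{t\le T}|R_t|\le2\beta TK\int_{|y|>N}|w|\,d\nu\le\frac{CK}{\log N}\to0 .
$$

**Step 2: the bracket.** By (5) and the definition of $\Gamma_N$,
$$
\langle M\rangle_t=\frac{\log N}{N}\,\Gamma_N\int_0^{\beta t\wedge\tau}Z^1_sZ^2_s\,ds=\Gamma_N\int_0^{t\wedge(\tau/\beta)}Z^1_{\beta s}Z^2_{\beta s}\,ds .
$$
This is continuous in $t$ and bounded for fixed $N$ and $t$, so $M$ is a square integrable martingale.

With probability tending to one, $\tau=\infty$ and $\sup_{t\le T}|R_t|\le1$. On this event $Z_{\beta s}=M_s+R_s$. Since $a$ is locally Lipschitz, the supremum in (A2) is then at most
$$
C_\rho\Big(\|\Gamma_N-\gamma\,\mathrm{Id}\|+\sup_{t\le T}|R_t|\Big).
$$
So (A2) follows from (7) and Step 1.

**Step 3: the retained jumps are small.** We first show that the mass does not stay concentrated on a few sites:
$$
\mathbb E\int_0^{\beta T\wedge\tau}\sum_k|X_s(k)|^{3/2}\,ds\le CK^{3/2}N\beta .\tag{9}
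$$
Fix $k$, and let $m_s=|X_s(k)|=X^1_s(k)+X^2_s(k)$ and $\varphi(m)=(1+m)^{3/2}$. For $m,m'\ge0$ we have $|\varphi'(m')-\varphi'(m)|\le\frac32|m'-m|^{1/2}$, and hence
$$
0\le\varphi(m')-\varphi(m)-\varphi'(m)(m'-m)\le|m'-m|^{3/2}.
$$
By Itô's formula, (1) and (8), the drift of $\varphi(m_s)$ at times $s<\tau$ is therefore at most
$$
\varphi'(m_s)(K-m_s)+CKm_s^{1/2}\ \le\ CK(1+m_s)^{1/2}-\tfrac32\varphi(m_s)\ \le\ CK^{3/2}-\varphi(m_s).
$$
The last step is Young's inequality. Note that $\tau=0$ if $|Z_0|>K$. Localizing, taking expectations and using $\varphi\ge0$, we get
$$
\mathbb E\int_0^{\beta T\wedge\tau}\varphi(m_s)\,ds\le\mathbb E\big[\varphi(m_0);\,|Z_0|\le K\big]+CK^{3/2}\beta .
$$
On $\{|Z_0|\le K\}$,
$$
\sum_k\varphi(|X_0(k)|)\le\Big(\sum_k\big(1+|X_0(k)|\big)\Big)^{3/2}\le(2NK)^{3/2}.
$$
Since $\sqrt N\le\beta$, summing over $k$ proves (9).

Now (4), (6) and (9) give
$$
\begin{aligned}
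\mathbb E\sum_{t\le T}|\Delta M_t|^{5/2}
&=N^{-5/2}\int_{|y|\le N}|w|^{5/2}\,d\nu\cdot\mathbb E\int_0^{\beta T\wedge\tau}\sum_kI_s(k)\,|X_s(k)|^{5/2}\,ds\\
&\le CN^{-2}\cdot K\cdot K^{3/2}N\beta=\frac{C}{\sqrt{\log N}}\to0 .
\end{aligned}
$$
By Jensen's inequality this implies (A1). Fact A completes the proof. ∎

## 4. Proof of Theorem 2

Following [M] and [KM1], define for $x,\eta\in\mathbb R^2$
$$
x\diamond\eta=-(x_1+x_2)(\eta_1+\eta_2)+\mathrm i\,(x_1-x_2)(\eta_1-\eta_2).
$$
Identify $\mathbb R^2$ with $\mathbb C$. If $\eta=(c,0)$, then $x\diamond\eta=\lambda x$ with $\lambda=c(\mathrm i-1)$. Replacing $\eta$ by $\eta^*$ conjugates $x\diamond\eta$. So for $\eta\in E$ the function $x\mapsto e^{x\diamond\eta}$ is harmonic. It has modulus at most $1$ on $\mathbb R_+^2$, and therefore
$$
\int e^{y\diamond\eta}\,Q_x(dy)=e^{x\diamond\eta},\qquad x\in\mathbb R_+^2,\ \eta\in E.\tag{10}
$$

Let $\hat E$ be the one-point compactification of $E$.

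**Fact B** ([KM1, Corollary 2.4(ii)]). *The functions $x\mapsto e^{x\diamond\eta}$, $\eta\in E$, span a uniformly dense subspace of $C(\hat E;\mathbb C)$.*

Fix $n$. By Fact B, the products
$$
G(x)=\prod_{k=1}^ne^{x(k)\diamond\eta(k)},\qquad\eta(1),\dots,\eta(n)\in E,\tag{11}
$$
span a dense subspace of $C(\hat E^n;\mathbb C)$. For $g$ in this space and $x\in(\mathbb R_+^2)^n$, put
$$
Qg(x)=\int g\ d\big(Q_{x(1)}\otimes\dots\otimes Q_{x(n)}\big).
$$
Then $Q$ is a contraction for the supremum norm, and $QG=G$ by (10). In particular every $Qg$ is bounded and continuous.

The next lemma shows that the jumps give no drift to the functions (11). It is the identity behind the martingale problem of [KM2].

**Lemma.** *For $x,\eta\in E$ and $J=J(y,x)$,*
$$
\int\big(e^{J\diamond\eta}-1-J\diamond\eta\big)\,\nu(dy)=0 .
$$

*Proof.* We have $J\diamond\eta=w\diamond(x_1\eta+x_2\eta^*)$ and $x_1\eta+x_2\eta^*\in E$. So we may assume that $J=w$ and, by conjugation, that $\eta=(c,0)$. The map $y\mapsto\zeta=y^2$ is a bijection from $E$ to $\mathbb R$, and it carries $\nu$ to $\frac2\pi(\zeta-1)^{-2}d\zeta$. The integral therefore equals
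$$
\frac2\pi\int_{\mathbb R}\frac{e^{\lambda(\sqrt\zeta-1)}-1-\lambda(\sqrt\zeta-1)}{(\zeta-1)^2}\,d\zeta,
$$
where $\sqrt\zeta$ is taken in the quadrant. The integrand is holomorphic in the upper half-plane and continuous on its closure, since the singularity at $1$ is removable. It is $O(|\zeta|^{-3/2})$ at infinity, because $\operatorname{Re}(\lambda\sqrt\zeta)\le0$. By Cauchy's theorem the integral vanishes. ∎

Now fix $t>0$ and $0\le s_1<\dots<s_l$. For large $N$ put
$$
r_0=\beta t-2\log N,\qquad r_j=\beta t+s_j\quad(1\le j\le l),
$$
and
$$
\theta=Z_{r_0},\qquad\xi_j=(X_{r_j}(k))_{k\le n},\qquad\delta_N=\sup_{r_0\le r\le r_l}|Z_r-\theta| .
$$
Both $r_0/\beta$ and $r_l/\beta$ tend to $t$, and the limit in Theorem 1 is continuous. Hence $\theta\Rightarrow\Theta_t$, and $\delta_N\to0$ in probability.

**Step 1: one transition.** Let $1\le j\le l$, $c_j=e^{r_{j-1}-r_j}$ and $\bar\theta=(\theta,\dots,\theta)$. We claim that for every $g\in C(\hat E^n;\mathbb C)$,
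$$
\mathbb E\Big|\,\mathbb E\big[g(\xi_j)\mid\mathcal F_{r_{j-1}}\big]-Qg\big(c_j\xi_{j-1}+(1-c_j)\bar\theta\big)\Big|\to0 .\tag{12}
$$
By density it suffices to treat $g=G$ as in (11). For $r\in[r_{j-1},r_j]$ and $k\le n$, set
$$
V_r(k)=e^{r-r_j}X_r(k)+(1-e^{r-r_j})\theta\ \in\mathbb R_+^2 .
$$
Then $V_{r_j}=\xi_j$ and $V_{r_{j-1}}=c_j\xi_{j-1}+(1-c_j)\bar\theta$. By (1), $V(k)$ has drift $e^{r-r_j}(Z_r-\theta)$ and compensated jumps $e^{r-r_j}J$.

Apply Itô's formula to $G(V_r)$. The first and second derivatives of $G$ are bounded on $(\mathbb R_+^2)^n$, so the Taylor remainders are $O(|J|\wedge|J|^2)$, and hence $O(|J|^{3/2})$. Their compensator vanishes by the Lemma, applied with $e^{r-r_j}\eta(k)$. Thus
$$
G(V_r)-\int_{r_{j-1}}^rG(V_s)\,e^{s-r_j}\sum_{k\le n}(Z_s-\theta)\diamond\eta(k)\,ds
$$
is a local martingale on $[r_{j-1},r_j]$.

Stop it at the first time $r\ge r_{j-1}$ at which $|Z_r-\theta|$ exceeds $\varepsilon$. The stopped integral has modulus at most $C\varepsilon$, so the stopped process is a bounded martingale. The stopping has no effect on $\{\delta_N\le\varepsilon\}$. Since $|G|\le1$ and $QG=G$, the left side of (12) is at most
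$$
C\varepsilon+2\,\mathbb P(\delta_N>\varepsilon).
$$
Letting $N\to\infty$ and then $\varepsilon\to0$ proves (12).

**Step 2: induction.** Write $\xi^\infty_j=(Y_{s_j}(k))_{k\le n}$. We show that for $0\le j\le l$,
$$
(\theta,\xi_1,\dots,\xi_j)\ \Longrightarrow\ (\Theta_t,\xi^\infty_1,\dots,\xi^\infty_j).\tag{13}
$$
The case $j=0$ is $\theta\Rightarrow\Theta_t$. Assume (13) for $j-1$, and let $f$ and $g$ be continuous with compact support. By (12),
$$
\mathbb E\big[f(\theta,\xi_1,\dots,\xi_{j-1})\,g(\xi_j)\big]
=\mathbb E\big[f(\theta,\xi_1,\dots,\xi_{j-1})\,Qg\big(c_j\xi_{j-1}+(1-c_j)\bar\theta\big)\big]+o(1).
$$

* If $j=1$, then $c_1\le N^{-2}$ and $|\xi_0(k)|\le N|\theta|$. So the argument of $Qg$ differs from $\bar\theta$ by a term tending to $0$ in probability. Moreover, $Qg(\bar\theta)$ is the integral of $g$ against the stationary law $Q_\theta^{\otimes n}$.
* If $j\ge2$, then $c_j=e^{-(s_j-s_{j-1})}$ does not depend on $N$. The factor involving $Qg$ is the integral of $g$ against the transition kernel of $n$ independent processes with law $\check Q_\theta$.

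In both cases, the induction hypothesis and the continuity of $Qg$ show that the right side converges to
$$
\mathbb E\big[f(\Theta_t,\xi^\infty_1,\dots,\xi^\infty_{j-1})\,g(\xi^\infty_j)\big].
$$
This gives vague convergence in (13). The limit is a probability measure, so the convergence is weak.

Finally, $|Z_{\beta t}-\theta|\le\delta_N\to0$ in probability, so we may replace $\theta$ by $Z_{\beta t}$ in (13). This proves Theorem 2. ∎

## References

Statement and equation numbers for [DKM], [KM1] and [KM2] refer to the arXiv versions.

[CDG] J. T. Cox, D. A. Dawson and A. Greven, *Mutually catalytic super branching random walks: large finite systems and renormalization analysis*, Mem. Amer. Math. Soc. 171 (2004), no. 809.

[CG] J. T. Cox and A. Greven, On the long term behavior of some finite particle systems, *Probab. Theory Related Fields* 85 (1990), 195–237.

[DKM] L. Döring, A. Klenke and L. Mytnik, Finite system scheme for mutually catalytic branching with infinite branching rate, *Ann. Appl. Probab.* 27 (2017), 3113–3152. arXiv:1510.01154.

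[DP] D. A. Dawson and E. A. Perkins, Long-time behavior and coexistence in a mutually catalytic branching model, *Ann. Probab.* 26 (1998), 1088–1138.

[EK] S. N. Ethier and T. G. Kurtz, *Markov Processes: Characterization and Convergence*, Wiley, 1986.

[KM1] A. Klenke and L. Mytnik, Infinite rate mutually catalytic branching, *Ann. Probab.* 38 (2010), 1690–1716. arXiv:0809.4554.

[KM2] A. Klenke and L. Mytnik, Infinite rate mutually catalytic branching in infinitely many colonies: construction, characterization and convergence, *Probab. Theory Related Fields* 154 (2012), 533–584. arXiv:0901.0623.

[KO] A. Klenke and M. Oeler, A Trotter-type approach to infinite rate mutually catalytic branching, *Ann. Probab.* 38 (2010), 479–497.

[M] L. Mytnik, Uniqueness for a mutually catalytic branching model, *Probab. Theory Related Fields* 112 (1998), 245–253.
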